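# Optimal crash-tolerant quantum consensus with a constant number of qubits per process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Against an adaptive full-information adversary, the best known constant-round quantum consensus protocol tolerates fewer than n/3 crashes and uses $n^{\epsilon}$ qubits per process. We reduce this to O(1) qubits per process and tolerate (1−δ)n crashes for any fixed δ>0. With D classical bits per process, for any D between a fixed polylogarithm and n, our protocol takes O(log n/log D) expected rounds. We prove that the number of qubits and the number of rounds are both optimal up to constant factors.

## 1. Model and results

We use the model of [4, 10]. There are n processes with known names, connected pairwise by classical and quantum channels. They share no prior randomness or entanglement. A round has three steps.

1. Each process prepares messages for a classically specified set of addressees.
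2. The adversary crashes some processes and chooses which of their messages arrive.
3. The remaining processes receive their messages and compute.

The adversary is adaptive and computationally unbounded. It sees all classical data, all measurement outcomes and the state vector. It applies no quantum operations, so lost qubits stay unmeasured. Costs count all prepared messages, whether delivered or not.

In *consensus*, each process has an input bit. With probability 1, every process that does not crash decides, all decisions are equal, and the decision is some process's input. Logarithms are to base 2.

**Previous results.** Bar-Joseph and Ben-Or [2] proved that classical protocols tolerating t crashes need $\Omega(t/\sqrt{n\log n})$ expected rounds. Ben-Or and Hassidim [4] achieved O(1) expected rounds with quantum messages. Li, Sun and Zhu [13] extended their method to a general reduction from private-channel protocols. The best communication bounds I know of are those of Hajiaghayi, Kowalski and Olkowski [10]. In the table, communication is amortized per process.

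| | Crashes | Expected rounds | Qubits | Classical bits |
|---|---|---|---|---|
| [10], Theorem 1 | < n/3 | $O(\epsilon^{-4})$ | $O(n^\epsilon)$ | $O(n^\epsilon)$ |
| **Theorem 1** | (1−δ)n | $O(1/\epsilon)$ | **O(1)** | $O(n^\epsilon)$ |
| **Theorem 1** | (1−δ)n | O(log n/log log n) | **O(1)** | polylog n |
| [10], Theorem 2 | n−1 | $O(\log^5 n)$ | $O(\log^8 n)$ | $O(\log^8 n)$ |
| **Theorem 2** | n−1 | polylog n | **O(1)** | polylog n |

**Theorem 1.** There is an absolute constant C with the following property. For every δ>0 and $(\log n)^C\le D\le n$, there is a consensus protocol tolerating (1−δ)n crashes in which:

- the expected number of rounds is O(log n/log D);
- every process holds O(1) qubits at any time, and sends O(1) qubits in expectation and O(log n) with high probability;
- O(nD) classical bits are sent, both in expectation and with high probability.

The implied constants do not depend on n or D.

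**Theorem 2.** There is a consensus protocol tolerating n−1 crashes that uses, in expectation, polylog n rounds, n·polylog n classical bits and O(n) qubits.

**Theorem 3.** Fix 0<α<1. Suppose a quantum consensus protocol tolerates t=⌊αn⌋ crashes in at most T≥1 expected rounds.

(a) If it sends at most Dn messages in expectation, where D≥2, then T=Ω(log n/log D).

(b) If it sends at most t/8 qubits in expectation, then $T=\Omega(\sqrt{n/\log n})$.

Thus Theorem 1 is optimal in both rounds and qubits throughout its range. A qualitative form of (a) is sketched in [10, Appendix D], using an adversary that crashes nearly all processes.

Theorem 2 improves only the qubit count; I have not optimized its polylogarithmic exponents. As in [10], some of the graphs are obtained by the probabilistic method.

**Method and credit.** Each process has one hidden bit, and processes are grouped into rows. Local parity measurements leave all rows holding the same hidden codeword, up to shifts. Agreeing on a reference shift is itself an agreement problem, so every process proposes its own row as the reference. The proposals travel in classical messages, and erasure decoding repairs them at each hop. Opening the codeword piece by piece thins out the proposals until one remains.

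The following ideas are borrowed:

- hiding a random leader [7] in superposition [4];
- sifting of candidates [1], and gradual opening of secrets [12];
- expander codes [14] and expander pruning [15];
- local probing and queries of growing degree [6, 10];
- adopt–commit [3, 8] and committees [5].

## 2. Tools

A *λ-expander* is a regular multigraph whose normalized adjacency matrix has all nontrivial eigenvalues in [−λ,λ]. We use two standard facts [11, 14].

**Fact A.** For each λ>0 there is d such that d-regular λ-expanders exist on every number of vertices.

**Fact B.** There are constants a≥4 and 0<γ<1 such that every large h divisible by 4 admits a *check system*. This is a family of h/4 subsets of [h], called checks, each of size at most 4a. Every coordinate lies in exactly a checks, and every set S with |S|≤γh meets at least 7a|S|/8 checks.

For a vertex set S, let $f_S(v)$ be the fraction of the edges at v that go to S.

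**Lemma 1.** Consider a λ-expander on V.

(a) At most $\lambda^2|S|/u^2$ vertices v satisfy $\big|f_S(v)-|S|/|V|\big|\ge u$.

(b) If λ≤1/20 and |F|≤|V|/8, there is a *core* U⊆V∖F with |V∖U|≤2|F| and $f_U\ge2/3$ on U. It induces a graph of diameter at most 2⌈log|V|⌉.

*Proof.* Part (a) follows from $\|f_S-(|S|/|V|)\mathbf 1\|_2^2\le\lambda^2|S|$. We record two cases:

- **(M1)** If |S|≤|V|/4, at most $144\lambda^2|S|$ vertices have $f_S\ge1/3$.
- **(M2)** If |S|≤|V|/2, at most $36\lambda^2|S|$ vertices have $f_S\ge2/3$.

For (b), start with S=F and repeatedly add a vertex with $f_S>1/3$. If S reached size 2|F|>0, then (M1) would give $|F|\le288\lambda^2|F|<|F|$. So this does not happen. Let U be the complement of the final set.

Every vertex of a ball in U sends at least 2/3 of its edges into the next larger ball. By (M2), balls at least double until they exceed |V|/2. This gives the diameter bound. ∎

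**Lemma 2.** In a check system of length h, one can assign to every set Z of at most γh/2 checks a set X(Z) of at most |Z| coordinates, with the following property. Let Z and Z′ be two such sets, let |E|≤γh, and let $y\in\mathbb F_2^h$. Then the coordinates of y outside E, together with its parities on the checks outside Z∪Z′, determine y outside X(Z)∪X(Z′).

*Proof.* Write Γ(X) for the set of checks meeting X. Start with X=∅, and repeatedly add a coordinate that has at least 3a/8 of its checks in Z∪Γ(X). Each addition enlarges Z∪Γ(X) by at most 5a/8. So, while |X|≤γh,

$$7a|X|/8\le|Z|+5a|X|/8 .$$

Hence |X|≤|Z| throughout. Let X(Z) be the final set.

Let S⊆E be the set of undetermined coordinates outside X(Z)∪X(Z′), and suppose S≠∅. By expansion, at least 3a|S|/4 checks meet S exactly once. So some i∈S lies in at least 3a/4 of them. Fewer than 3a/4 of the checks of i lie in Z∪Z′∪Γ(X(Z))∪Γ(X(Z′)). Thus some check of known parity has i as its only undetermined coordinate, which is a contradiction. ∎

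## 3. Almost-everywhere agreement from one hidden bit per node

We first work with *nodes*, which will later be simulated by committees of processes. Let d be given by Fact A for λ=1/20. Fix the absolute constants

$$\eta=\min\Big\{\frac1{200},\frac1{8\log 4d}\Big\},\quad \beta=\frac{\eta\gamma}{12},\quad \kappa=2a+d+1,\quad \theta=\frac{\eta\beta}{2\kappa(d+1)} .$$

Let m be at least a large absolute constant $n_0$. Let r be an even integer with 4 log log m ≤ r ≤ log m. Put

$$J=\Big\lceil\frac{4\log m}{\eta r}\Big\rceil,\quad K=2J,\quad q=\lceil\log m\rceil+4,$$

$$\ell=8q,\quad L=3K\ell,\quad M=\lceil m/L\rceil,\quad N=ML .$$

Then m≤N≤2m, $L\le2^r$, $2^q\ge8N$, $K=o(2^{r/2})$ and ηrK≥8 log m.

**Proposition 3.** There is an O(K)-round protocol ELECT on N nodes in which each node sends $2^{O(r)}$ bits and sends and holds O(1) qubits. Every output is the input of a participating node. If at most θN nodes crash or are absent, then with probability at least 1/25, at least 3N/4 nodes output the same bit.

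### 3.1 Rows and windows

Arrange the nodes as pairs (A,i), with *row* A∈[M] and *position* i∈[L]. Let G be a d-regular (1/20)-expander on the rows. Distances between nodes are distances between their rows in G.

Let H be the multigraph on the nodes with one edge between (A,i) and (B,i′) for every walk of length r from A to B. Its degree is $\Delta=d^rL\le(2d)^r$. Its normalized adjacency matrix is the tensor product of that of $G^r$ with the averaging matrix on [L]. So H is a $20^{-r}$-expander.

Split [L] into 3K blocks of length ℓ. Put one check system on [L], the *row checks*, and one on each block. There are L/2 checks in total. So the code $\mathcal C\subseteq\mathbb F_2^L$ satisfying all of them has dimension at least 3Kℓ/2.

Require codewords to vanish on the blocks, one block after another. Each block lowers the dimension by at most ℓ, and the final dimension is 0. Hence at least K blocks lower it by at least ℓ/4=2q. Call the first K such blocks $W_1,\dots,W_K$, and put $W_{K+1}=[L]$. These are the *windows*, and each has its own check system.

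Let $\mathcal C_\tau$ consist of the codewords vanishing on $W_1,\dots,W_{\tau-1}$. Its restriction to $W_\tau$ has dimension at least 2q. For τ≤K this follows from the choice of windows. For τ=K+1, the dimension is at least 3Kℓ/2−Kℓ≥2q. So we can fix a surjective $\mathbb F_2$-linear map

$$(\pi_\tau,\pi'_\tau):\mathcal C_\tau\to\mathbb F_{2^q}^2$$

that depends only on the coordinates in $W_\tau$.

### 3.2 Setup

Each node (A,i) prepares $(|0\rangle+|1\rangle)/\sqrt2$. Write $x_{A,i}$ for the computational-basis value of this qubit, and $x_A$ for the vector of row A. The *values of row B* are:

- the parity of $x_B$ on each of the L/2 checks, assigned to distinct nodes of B;
- the *link values* $x_{A,i}+x_{B,i}$, for A adjacent to B, assigned to (B,i).

In round 1, each node sends CNOT copies of its qubit to the O(1) nodes whose values involve it. A node that has all the copies needed for one of its values measures that parity, using an ancilla. In round 2, it sends the outcomes to all nodes within distance r. No qubits are sent after round 1.

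To *open* a window, every node whose position lies in it measures its bit and sends the result to its whole row.

At all times the joint state is the uniform superposition over those x that are consistent with the outcomes so far, with every copy holding its bit. We may therefore treat x as a uniformly random string drawn at the start, of which the adversary learns only the measured parities and bits.

### 3.3 Candidates, tickets and records

A node p *trusts* row B if, after round 2, it lacks at most βL of the values of B. In that case put $X_p(B)=X(Z)$, where Z is the set of row checks of B whose values p lacks. Thus $|X_p(B)|\le\beta L$. We write $X_p$ when B is p's own row.

A node c that trusts its own row A(c) is a *candidate*. Its *label* consists of its name, its input bit, and the check values of A(c) that it knows. We regard names as distinct elements of $\mathbb F_{2^q}$.

Let $Z_{c,\tau}$ be the set of checks of $W_\tau$ whose values in A(c) are unknown to c. Candidate c *has a ticket for τ* if

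$$|Z_{c,\tau}|+|X_c\cap W_\tau|\le\gamma|W_\tau|/2 .$$

Suppose it does. By Lemma 2 with Z=Z′=∅, the restriction of a codeword to $W_\tau$ is determined by its coordinates in $W_\tau\setminus X(Z_{c,\tau})$. So there is a linear map $\varphi_{c,\tau}$, depending only on those coordinates, such that

$$\varphi_{c,\tau}(s)=\pi_\tau(s)+c\,\pi'_\tau(s)\qquad\text{for all }s\in\mathcal C_\tau .$$

Choose it by a fixed rule from the label. The *ticket* is $z_{c,\tau}=\varphi_{c,\tau}(x_{A(c)})$.

Let $\mathcal F_\tau$ consist of the adversary's coins, all values of all rows (measured or not), and the bits of all rows in $W_1,\dots,W_{\tau-1}$. It determines the execution up to the opening of $W_\tau$. It also determines all tickets for earlier windows.

**Lemma 4.** Given $\mathcal F_\tau$, the tickets for τ are uniform and pairwise independent.

*Proof.* Adding the same $s\in\mathcal C_\tau$ to every row preserves $\mathcal F_\tau$. So adding an independent uniform such s preserves the conditional law of x. It adds $\pi_\tau(s)+c\pi'_\tau(s)$ to the ticket of c. These increments are uniform and pairwise independent. ∎

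A *record of c* at node p, in row B, consists of the label of c and the coordinates of $x_{A(c)}+x_B$ outside $X_c\cup X_p$. It is a classical string of O(L) bits. Every candidate has a record of itself, since the vector is then zero.

A node p is *able for τ* if it trusts its row and

$$|X_p\cap W_\tau|+\#\{\text{bits that p fails to receive when }W_\tau\text{ is opened}\}\le\gamma|W_\tau|/2 .$$

**Lemma 5.**

(a) Suppose p receives a record of c from a node in row $A_0$. Suppose also that p trusts all rows of a walk $A_0,\dots,A_j$, with j≥1, ending in p's row. Then p can compute its own record of c.

(b) A node that has a record of c and is able for τ can compute $z_{c,\tau}$, if that ticket exists.

*Proof.* (a) Suppose p knows $x_{A(c)}+x_{A_{i-1}}$ outside at most 2βL coordinates, as it does for i=1. Adding link values gives $y=x_{A(c)}+x_{A_i}$ outside at most 3βL≤γL coordinates. The parity of y on a row check is known whenever that check is known both in c's label and to p in row $A_i$. By Lemma 2, p recovers y outside $X_c\cup X_p(A_i)$. This set again has size at most 2βL, so the induction continues.

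(b) The record and the opened bits give $x_{A(c)}$ on all but $\gamma|W_\tau|$ coordinates of $W_\tau$. Lemma 2 with $Z=Z'=Z_{c,\tau}$ recovers every coordinate on which $\varphi_{c,\tau}$ depends. ∎

### 3.4 The rest of ELECT

Candidate c is *lucky for τ* if it has no ticket for τ, or if the first r/2 bits of its ticket are zero.

**Sifting.** Each node has write-once slots 0,…,J, each with room for one record. A candidate puts its own record in slot 0. Stage τ=1,…,K has three steps.

1. Each node sends its slots to its H-neighbours. For each j, node p forms a multiset, its *j-pool*. For every H-edge at p whose walk consists of rows that p trusts, the pool contains the slot-j record received on that edge, if any, converted by Lemma 5(a).
2. After this round is complete, $W_\tau$ is opened.
3. For each j<J with slot j+1 empty, p acts as follows. If some candidate occurs at least $4^{-r}\Delta$ times in the j-pool, p puts one such candidate in slot j+1. Otherwise, if p is able for τ, it puts a lucky candidate from the j-pool there, if one exists.

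A *finalist* is a candidate that occupies slot J of some node.

**Lottery.**

1. Each node sends the name in its slot J, if any, to its H-neighbours. Let $w_p(c)$ be the fraction of p's edges on which the name c arrives.
2. For K rounds, each node sends all finalist records it has, up to a limit of $8^r$, to all nodes within distance r. Recipients convert them by Lemma 5(a) whenever possible.
3. $W_{K+1}$ is opened. Read $z_{c,K+1}$ as a q-bit binary fraction $\zeta_c\in[0,1)$.
4. If p is able for K+1 and has the record of a finalist c with $\zeta_c<w_p(c)/4$, it outputs the input of one such c. Otherwise it outputs its own input.

All qubits are then reset. The cost bounds and the validity claim of Proposition 3 are immediate.

### 3.5 Success probability

Until the last paragraph of this section, we count only crashes that occur before $W_{K+1}$ is opened. Absent nodes count as crashed, and all other nodes are *survivors*.

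A row is *clean* if it and its neighbouring rows together contain at most βL/κ crashed nodes. We use three observations.

- At most (d+1)κθM/β=ηM/2 rows are unclean.
- A crashed node affects at most κ values of any row. So a survivor trusts every clean row within distance r.
- A survivor in a clean row is able for all but ηK of the stages τ≤K. Every candidate has a ticket for all but ηK of these stages, and has one for K+1.

For the third, sum the left side of either defining inequality over τ≤K. The sum is at most 2βL=ηK·γℓ/2. For τ=K+1, use 2βL≤γL/2.

**Lemma 6.** With probability 1−o(1), there are at most $8^r$ finalists.

*Proof.* A candidate that is lucky in more than 2ηK stages has a ticket with zero prefix in more than ηK stages. Applying Lemma 4 stage by stage, this has probability at most

$$2^K2^{-r\eta K/2}\le 2^{-r\eta K/4}\le m^{-2}.$$

So with probability 1−o(1) it happens to no candidate. Assume this.

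Call c *large* if, for some j, more than $4^{-r}N/2$ nodes ever put c in slot j. There are at most $2(J+1)4^r\le8^r$ large candidates. We show that every finalist is large.

Suppose c is not large, and let $s(\tau,j)$ count the nodes that have put c in slot j by the end of stage τ. Then

$$s(\tau,j+1)\le s(\tau-1,j+1)+\mu_\tau\, s(\tau-1,j),$$

where $\mu_\tau=(2d)^r$ if c is lucky for τ, and $\mu_\tau=2^{-r}$ otherwise. The lucky case is the degree bound for H. In the other case, let S be the set counted by $s(\tau-1,j)$. Each new holder has $f_S\ge4^{-r}$. By Lemma 1(a), there are at most $4\cdot16^r\cdot400^{-r}|S|\le2^{-r}|S|$ such nodes.

We have $s(\tau,0)=1$, and $s(0,j)=0$ for j≥1. Therefore

$$s(K,J)\le\sum_{I\subseteq[K],\,|I|=J}\ \prod_{\tau\in I}\mu_\tau\le2^K\,2^{-rJ}(4d)^{2\eta rK}\le2^{K-rK/4}<1 .$$

So c is not a finalist. ∎

Call a row *j-full* if it is clean and at least half of its nodes are survivors with slot j filled.

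**Lemma 7.** With probability 1−o(1), at least 7M/8 rows are J-full after sifting.

*Proof.* Call (p,τ) a *miss* if some pool of p in stage τ contains at least $2^{r-1}$ distinct candidates, none of them lucky. The pools are determined by $\mathcal F_\tau$. By Lemma 4 and Chebyshev's inequality, a given pair is a miss with probability at most $J2^{1-r/2}=o(1)$. By Markov's inequality, with probability 1−o(1) there are at most ηNK misses. Assume this.

Make the following definitions.

- Node p is *good in stage τ* if it is a survivor in a clean row, it is able for τ, and (p,τ) is not a miss. At most 3ηNK node–stage pairs are not good.
- A row is good in a stage if at least half of its nodes are. At most 6ηMK row–stage pairs are not good.
- A stage is good if all but at most M/16 rows are good in it. At most 96ηK≤K/2 stages are not good.

So there are at least J good stages. We show by induction that after j of them, at most M/8 rows are not j-full. For j=0, every clean row is 0-full.

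Consider the next good stage. Lemma 1(b) gives a core U of j-full rows that omits at most M/4 rows. By Lemma 1(a), all but M/16 rows send at least half of their edges into U. So all but M/8 rows both have this property and are good.

Let p be a good node in such a row. At least $(d/2)^r$ walks of length r start at its row and then stay in U. All rows on these walks are clean, so p trusts them. Hence p's j-pool has at least $(d/2)^rL/2=2^{-r-1}\Delta$ entries.

Either some candidate occurs at least $4^{-r}\Delta$ times, or at least $2^{r-1}$ distinct candidates occur and one of them is lucky. In both cases slot j+1 of p is filled by the end of the stage. So its row is (j+1)-full. ∎

**Proof of Proposition 3.** Condition on a value of $\mathcal F_{K+1}$ for which the conclusions of Lemmas 6 and 7 hold. Let U be a core of G avoiding the unclean rows. It omits at most ηM rows.

For a finalist c, let $S_c^+$ be the set of nodes that put c in slot J. Let $S_c^-\subseteq S_c^+$ consist of the survivors whose rows lie in U. Put $w_c^\pm=|S_c^\pm|/N$. Then

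$$\sum_c w_c^+\le1,\qquad \sum_c w_c^-\ge(7/8-\eta)/2\ge0.43 .$$

Every row of U contains a survivor. Any two rows of U, possibly equal, are joined within U by a nonempty walk of length at most rK. So if $w_c^->0$, step 2 of the lottery gives a record of c to every survivor in U.

Let $u=8^{-r}/100$. Call a survivor p *accurate* if

$$w_c^--u\le w_p(c)\le w_c^++u\qquad\text{for every finalist }c.$$

We have $f_{S_c^-}(p)\le w_p(c)\le f_{S_c^+}(p)$. By Lemma 1(a), summed over c, at most $2\cdot400^{-r}N/u^2=o(N)$ survivors are inaccurate.

Define the events

$$E_c^-=\{\zeta_c<(w_c^--u)/4\},\qquad E_c^+=\{\zeta_c<(w_c^++u)/4\}.$$

By Lemma 4, $\sum_c\Pr[E_c^+]\le1.01/4+N2^{-q}\le1/2$ and $\sum_c\Pr[E_c^-]\ge0.42/4$.

Say that c *wins* if $E_c^-$ occurs and no $E_{c'}^+$ with c′≠c occurs. These events are disjoint. By pairwise independence and a union bound, some finalist wins with probability at least

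$$\sum_c\Pr[E_c^-]\Big(1-\sum_{c'}\Pr[E_{c'}^+]\Big)>\frac1{20}.$$

Suppose c wins, and now count all crashes, including those during the last opening. It is still true that at most ηM/2 rows are unclean. Every live node in a row that is still clean is able for K+1. If such a node is accurate and its row lies in U, it outputs the input of c. This covers all but (θ+3η/2+o(1))N≤N/4 nodes. The overall probability is at least (1−o(1))/20≥1/25. ∎

## 4. Proof of Theorem 1

### 4.1 Adopt–commit

A *collect* is a procedure in which each participant contributes a value and each finishing participant obtains a set of contributed values. Any two of these sets must intersect.

Given preference bits, ADOPT–COMMIT consists of two collects.

1. Collect the preferences. Propose v if the result is {v}, and propose ⊥ otherwise.
2. Collect the proposals. If the result contains a bit v, prefer v. If it equals {v}, also *commit* v.

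By intersection, at most one bit is proposed. If anyone commits v, then every finishing participant prefers v. If all start with v, then all finishing participants commit v.

### 4.2 Consensus on N nodes with at most θN/2 crashes

All nodes start *active* and prefer their inputs. In a *probing round*, each active node sends a message to all its H-neighbours. It becomes permanently *passive* if it receives messages on fewer than 2/3 of its edges.

Apply Lemma 1(b) to H and the set of nodes that ever crash. By induction, the resulting core stays active until some node halts. Until then, at most θN nodes are crashed or passive.

We use three deterministic procedures. Each takes O(K) rounds and $2^{O(r)}N$ bits. Note that $2^{rK}>3N$.

**Collect.** For K probing rounds, active nodes forward the set of values they have seen.

Suppose p finishes active. Put $B_K=\{p\}$, and let $B_{i-1}$ be the set of nodes heard in round i by members of $B_i$. If $|B_0|\le N/2$, then (M2) gives $|B_i|\le2^{-r}|B_{i-1}|$ for all i. This is impossible, since $B_K$ is nonempty. So p obtains the values of more than N/2 nodes, and any two results intersect.

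**Majority.** For K probing rounds, each active node sends its preference and adopts a most frequent value received, counting edge multiplicities.

Suppose the set S of active nodes that prefer 1−v has size at most N/4. A node that stays active and adopts 1−v has $f_S\ge1/3$. By (M1), S shrinks by a factor of at least $2^r$ in each round. At the end, all active nodes prefer v.

**Inform.** For each j≤K, fix sets $\Gamma_j(p)$ of at most $2^{rj}$ nodes with this property: every set of at least N/2 nodes is disjoint from $\Gamma_j(p)$ for fewer than $3N2^{-rj}$ nodes p. Independent uniform samples have this property with probability at least $1-4^N2^{-3N}>0$.

For j=1,…,K, each undecided passive node p that has had no answer in this call queries $\Gamma_j(p)$. Active nodes answer with their decision or with "none". At least N/2 nodes stay active. So each step uses at most $3N2^r$ queries, and every live querying node gets an answer.

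**The protocol.** Repeat the following phase.

1. Active nodes run ELECT on their preferences and adopt the outputs.
2. They run Majority.
3. They run ADOPT–COMMIT. A node that commits v decides v.
4. Inform is run. A node that hears a decision adopts it.

A node that first decides in phase i halts after phase i+1.

Preferences are only ever copied from active nodes, so validity holds. Suppose the first commitment, to v, occurs in phase $i_0$. From then on all active nodes prefer v, so agreement holds.

No node halts before the end of phase $i_0+1$. In that phase all active nodes commit, and all live passive nodes learn the decision. In phase $i_0+2$ nobody queries, so the cost bound still holds, and afterwards everyone has halted.

By Proposition 3, each phase up to $i_0$ produces a commitment with conditional probability at least 1/25. Hence $\Pr[i_0>j]\le(24/25)^j$.

### 4.3 Simulating nodes by committees

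**Lemma 8.** Assign to each node a publicly known committee of at most σ processes, of which at most g *serve*. The protocols above can be simulated so that a node crashes only when it has no live serving member. Rounds increase by a factor O(g), and the bounds on classical bits by a factor σ·poly(g, log n). In each call to ELECT, a process sends and holds O(g) qubits for each committee on which it serves.

*Proof.* The serving members can agree on one member's proposal in g rounds. In each round they forward all proposals they know, and at the end they take the one with the smallest proposer. If any member finishes, one of these rounds had no crash among them. So all finishing members agree. They first use this procedure to choose the node's input.

To simulate a round, each live serving member sends the node's messages to the whole committees of the addressees. Each committee then agrees on one member's inbox, and all its members perform the node's local step. The chosen inbox contains only genuine messages. It contains all messages from nodes that still have a live serving member. This is a valid round with crashes.

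It remains to handle qubits. Before ELECT, serving members request copies from their own committee and from the O(1) committees whose bits their node needs. Each serving member prepares its own qubit $(|0\rangle+|1\rangle)/\sqrt2$ and sends a CNOT copy to each requester. Each committee then agrees on a member that completed this sending round. That member's bit becomes the node's hidden bit.

Every live requester already holds a copy of the chosen bit. So sending a copy is simulated by sending the chosen member's name. All members of a committee measure the same parities and obtain the same outcomes. The choices are made before any measurement, so the hidden bits are independent and uniform. All inboxes of a simulated round are fixed before its measurements take place, as the analysis requires. ∎

Now take m=n. (For $n<n_0$, use the deterministic agreement procedure from the last proof.) Put a λ-expander on the processes, with $\lambda^2=\theta\delta/4$. Number the nodes, and let the committee of node v be the closed neighbourhood of process v mod n. All members serve. Committees have constant size, and each process belongs to at least one and at most O(1) of them.

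At least δn processes never crash. By Lemma 1(a), at most $\lambda^2n/\delta=\theta n/4$ neighbourhoods contain none of them. Since N≤2n, at most θN/2 nodes crash. Each process decides when one of its nodes decides, so Section 4.2 gives consensus.

A phase costs O(K) rounds, O(1) qubits per process and $O(2^{C_1r}n)$ bits, where $C_1$ is an absolute constant. There are O(1) phases in expectation and O(log n) with high probability.

Put $C=5(C_1+1)$, and let r be the largest even integer with $2^{(C_1+1)r}\le D$. This r is admissible and gives K=O(log n/log D). Since $\log n\le2^r$, all the bounds of Theorem 1 follow. ∎

## 5. Proof of Theorem 2

We use *fuzzy counting* [9, Theorem 4]. This is a deterministic protocol that tolerates n−1 crashes and uses polylog n rounds and n·polylog n bits. Given a set of marked processes, each finishing process obtains a number between the final and the initial number of live marked processes.

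Count the contributors of each possible value, and keep the values with positive count. The result contains the contribution of every finishing process, so this is a collect.

For 0≤i≤log n, take the network of Section 3 with $m=\max\{n_0,\lceil n/2^i\rceil\}$ and r=2⌈2 log log m⌉. Let $N_i$ be its size. Assign each process to at most $y_i=O(i+1)$ of the $N_i$ committees, so that:

- every set of more than $n/2^{i+1}$ processes meets all but $\theta N_i/4$ committees;
- every committee has $O(2^iy_i+\log n)$ members.

Independent uniform choices achieve this. Put $u=\lfloor n/2^{i+1}\rfloor+1$, so that $N_i=O(u)$. The first property fails with probability at most

$$(e2^{i+1})^u\,2^{N_i}e^{-\theta y_iu/4}.$$

This is below 1/2 when $y_i/(i+1)$ is a large constant. The second property fails with probability below 1/2 by a Chernoff bound.

The protocol repeats *sweeps*. A sweep performs the following step for i=0,…,⌊log n⌋.

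1. Fuzzy-count the live processes. Those whose count is at most $n/2^i$ announce themselves to their committees. At most $n/2^i$ processes do so.
2. An announcer serves on a committee if it hears at most $g_i=\lceil4y_i/\theta\rceil$ announcements there, including its own. Thus at most $g_i$ members serve.
3. Simulate ELECT and then Majority on the current preferences, with all nodes initially active.
4. Collect the preferences of the nodes that are still active, contributed by their serving members. Every process that obtains a bit adopts one.
5. All processes run ADOPT–COMMIT. A process that commits decides and halts, and is treated as crashed from then on.

Agreement and validity follow from Section 4.1. By Lemma 8 and the bound $2^iN_i=O(n)$, a sweep costs polylog n rounds and n·polylog n bits.

Say that the system is at *level j* if the number of live processes lies in $(n/2^{j+1},n/2^j]$. Consider a sweep that starts at level j, and suppose first that the level does not rise before step j reaches its decisions.

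Then all live processes announce themselves in step j. At most $\theta N_j/4$ committees have more than $g_j$ announcers, and at most $\theta N_j/4$ lose all their members. So at most $\theta N_j/2$ nodes crash. With probability at least 1/25, all active nodes then prefer the same bit, every process adopts it, and all decide.

For a general adversary, apply this argument to the adversary that stops crashing just before it would raise the level. It follows that each sweep, with probability at least 1/25, either ends the protocol or raises the level. Hence at most 25 sweeps start at each level in expectation. This proves the bounds on rounds and classical bits.

A sweep that starts at level j sends at most

$$\sum_i n2^{-\max(i,j)}\,O(y_ig_i)=O\big(n2^{-j}(j+1)^3\big)$$

qubits. Summing over j gives O(n). ∎

## 6. Proof of Theorem 3

Put R=⌈4T⌉.

### (a) Rounds against messages

Let b=⌈16Dn/t⌉=O(D). Consider the adversary that crashes a process in the first round in which its total number of messages would exceed b, and suppresses its messages in that round. The adversary gives up if this requires more than t/4 crashes.

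By Markov's inequality, it gives up with probability at most 1/4, and the protocol exceeds R rounds with probability at most 1/4. So for each v∈{0,1} there is an R-round history $E_v$ of positive probability in which:

- all inputs are v;
- at most t/4 processes crash;
- each process sends at most b messages;
- every surviving process decides v.

Here and below we ignore suppressed messages. We splice these two histories together.

For a survivor p of $E_0$, put $P_R=\{p\}$. Let $P_{\rho-1}$ be $P_\rho$ together with the processes that send to it in round ρ of $E_0$. Any process belongs to $P_0$ for at most $(b+1)^R$ choices of p.

Let Y(u) consist of u, its addressees in $E_0$, and the processes that address it in $E_1$. Then $\sum_u|Y(u)|\le(2b+1)n$. There are at least n/2 survivors, so by averaging we can choose p such that

$$Z_0=\bigcup_{u\in P_0}Y(u)\qquad\text{satisfies}\qquad|Z_0|\le2(2b+1)(b+1)^R .$$

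Let $Z_\rho$ be $Z_{\rho-1}$ together with its addressees in round ρ of $E_1$. Then $|Z_R|\le2(2b+1)(b+1)^{2R}$.

Suppose this bound is at most t/2. Give input 0 to $P_0$ and input 1 to everyone else, and use the following crash schedule.

- Crash $Z_0\setminus P_0$ at the start.
- In round ρ, repeat the crashes of $E_1$ that lie outside $Z_{\rho-1}$.
- In round ρ, also crash the remaining members of $P_{\rho-1}\setminus P_\rho$ and of $Z_\rho\setminus Z_{\rho-1}$, delivering all their messages.

This uses at most 3t/4 crashes. As long as measurement outcomes match the two histories, each member of $P_\rho$ receives exactly its round-ρ messages of $E_0$. Likewise, each live process outside $Z_\rho$ receives exactly its round-ρ messages of $E_1$.

The outcomes do match with positive probability. The local steps retained from $E_v$ are closed under causal predecessors in $E_v$. Their quantum operations can therefore be commuted in front of all other operations of $E_v$. Since $E_v$ has positive probability, so do their prescribed outcomes. The two retained families act on disjoint registers of an initial product state, so their probabilities multiply.

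In this event p decides 0, while a surviving process outside $Z_R$ decides 1. This contradicts agreement. Hence $2(2b+1)(b+1)^{2R}>t/2$, which gives T=Ω(log n/log D). ∎

### (b) Qubits

Call the protocol Π. We construct a classical protocol that tolerates ⌊t/2⌋ crashes in O(T) expected rounds. The lower bound of [2], stated in Section 1, then proves the claim.

One all-to-all round is a collect. Repeat the following iteration.

1. Run ADOPT–COMMIT. A process that commits decides and halts.
2. Run ADOPT–COMMIT again. A process that commits is *locked* for this iteration.
3. Simulate R rounds of Π on the current preferences. A process that is about to send a qubit instead becomes silent for the rest of the simulation.
4. Broadcast the simulated decisions. Each unlocked process adopts one that it receives, if any.

No qubit is delivered in step 3. So each process can simulate its own quantum state classically.

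If someone decides v in step 1, all remaining processes are locked on v in step 2, and they decide v in the next iteration. This gives agreement. Unanimous inputs are decided at once, which gives validity.

Consider an iteration in which nobody has yet decided. Step 3 is an execution of Π against an adversary that makes the real crashes and also crashes every process that tries to send a qubit. Let this adversary give up once more than t/2 processes have tried, so that it stays within t crashes.

By Markov's inequality, it gives up with probability at most (t/8)/(t/2)=1/4. Also, Π exceeds R rounds with probability at most 1/4. If neither happens, all simulated decisions equal one bit. Since t<n, some process neither crashes nor becomes silent, and it broadcasts that bit.

If anyone is locked on v, then all participants entered Π with v, so the bit is v. Thus, with probability at least 1/2, the iteration ends with unanimous preferences. The classical protocol therefore takes O(T) expected rounds. ∎
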